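\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bbm}
\usepackage{hyperref}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ew}[1]{\langle #1 \rangle}
\newcommand{\op}[2]{| #1 \rangle \langle #2 |}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\secref}[1]{Sec.~\ref{#1}}
\newcommand{\trace}[1]{\mathrm{Tr}\left\{#1\right\}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Maximum violations of the quantum-witness equality with repeated blind measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schild and Emary showed that one blind measurement with $M$ outcomes violates the quantum-witness equality by at most $1-1/M$. We extend this result to any number $k$ of projective measurements on an $N$-level system with unitary, or more generally unital, dynamics. We find exactly the largest factor $C_N$ by which the measurements can suppress a later probability. For fixed $N$ it grows only polynomially with $k$, and it bounds the witness by $1-1/C_N$. It follows that the overall maximum, $1-M^{-k}$, is attained if and only if $N\ge k(M-1)+1$, and that at fixed $N$ the best violation approaches the algebraic limit as $k^{-(N-1)}$. Two-outcome measurements therefore suffice to witness any Hilbert-space dimension. The proof rests on a sharp pinching inequality for sequences of non-commuting measurements.
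\end{abstract}
\maketitle

\section{Introduction \label{SEC:intro}}

According to macroscopic realism \cite{Leggett1985}, a system always occupies one of its macroscopically distinct states, and a sufficiently careful measurement can reveal that state without altering what happens next (see Refs.~\cite{Emary2014,Vitagliano2023} for reviews). The quantum witness \cite{Li2012}, or no-signalling-in-time condition \cite{Kofler2013}, tests this directly. Let $P(b)$ be the probability of an outcome $b$ at the end of an experiment. Let $P'(b)$ be the same probability when a {\em blind} measurement, one whose result is ignored, is made along the way. Macroscopic realism requires
\begin{equation}
  W \equiv \left|P(b)-P'(b)\right| = 0 .
  \label{EQ:W}
\end{equation}

Schild and Emary \cite{Schild2015} found that, for a projective blind measurement with $M$ outcomes, the largest quantum value is
\begin{equation}
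  W^\text{max} = 1-\frac{1}{M}.
  \label{EQ:SE}
\end{equation}
For an $N$-level system this is at most $1-1/N$, so $W$ also serves as a dimension witness. Their bound has been reached with photonic qubits and qutrits \cite{Wang2017}, and the witness has since been studied for non-isolated systems \cite{Knee2018} and for unsharp qubit measurements \cite{Bojer2018}. Some restriction on the intermediate operation is essential, since an arbitrary channel gives $W=1$ already for a qubit \cite{Wang2017}.

A macrorealist must equally accept \eq{EQ:W} when $P'(b)$ is recorded after $k$ successive blind measurements \cite{Clemente2016}. How large can the violation then be, and how is it limited by the size of the system?

Partial answers come from the quantum Zeno effect \cite{Misra1977}. For a qubit, Pechen {\em et al.} \cite{Pechen2006} optimised sequences of $k$ non-selective measurements completely. In particular, they showed that the population of a pure initial state can be reduced to $\frac12\{1-\cos^{k+1}[\pi/(k+1)]\}$ and no further. For multilevel systems, critical points of the related transfer problem are known \cite{Ilin2018}. Most recently, Das {\em et al.} \cite{Das2026} showed that frequent measurements of a harmonic oscillator drive the violation to its algebraic limit, and gave finite-$k$ estimates for that model. We know of no bound that captures the joint dependence on $k$, $M$ and $N$.

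Our central result is such a bound. Suppose that the $t$-th blind measurement has at most $M_t\ge2$ outcomes, and count the integer points
\begin{equation}
  C_N = \#\Big\{ \mathbf{n}\in\mathbb{Z}^k :\,
  0\le n_t< M_t,\ \sum_{t=1}^k n_t < N \Big\}.
  \label{EQ:C}
\end{equation}
If the evolution between blind measurements is unital, then
\begin{equation}
  \sup \frac{P(b)}{P'(b)} = C_N ,
  \qquad
  W\le 1-\frac{1}{C_N}.
  \label{EQ:main}
\end{equation}
The supremum runs over all states, evolutions and measurements, and the first relation is exact for every $N$, $k$ and $M_t$. For $k=1$ and $M\le N$ we have $C_N=M$, which returns \eq{EQ:SE}. For unrestricted and for two-outcome measurements we have, respectively,
\begin{equation}
  C_N=\binom{N+k-1}{k},
  \qquad
  C_N=\sum_{n=0}^{N-1}\binom{k}{n}.
  \label{EQ:special}
\end{equation}

Two consequences follow for the maximum violation. First, its overall value and the system size needed to reach it are given exactly by
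\begin{equation}
  W^\text{max}=1-\prod_{t=1}^k\frac{1}{M_t}
  \quad\Longleftrightarrow\quad
  N\ge N^*,
  \label{EQ:threshold}
\end{equation}
with $N^*=1+\sum_t(M_t-1)$. Second, for $M_t=M$ and any $N\ge2$,
\begin{equation}
  \frac{1}{C_N}\le 1-W^\text{max}\le
  \frac{\pi^{2\min(k,N-1)}}{C_N}.
  \label{EQ:twosided}
\end{equation}
The distance from the algebraic limit is thus of order $k^{-(N-1)}$ at fixed $N$, and of order $N^{-k}$ at fixed $k$ with $M=N$.

Section~\ref{SEC:QW} sets up the notation. In \secref{SEC:pure} we construct pure-state protocols that reach the values above, and in \secref{SEC:pinch} we prove that they cannot be exceeded. Section~\ref{SEC:dim} gives the resulting dimension witness. Section~\ref{SEC:systems} treats examples and derives \eq{EQ:twosided}, and \secref{SEC:disc} discusses what remains open.

\section{Quantum witness \label{SEC:QW}}

Let $\rho$ be the state of the $N$-level system just before the first blind measurement. Measurement $t$ is specified by orthogonal projectors $\Pi^{(t)}_a$, $a=0,\ldots,M_t-1$, that sum to $\one$. They may have any rank, including zero, and projectors at different $t$ need not commute. With the result discarded, the measurement acts as the pinching map
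\begin{equation}
  \Lambda_t[X]=\sum_a \Pi^{(t)}_a X\, \Pi^{(t)}_a .
\end{equation}
It is followed by a completely-positive trace-preserving map $\Phi_t$. The total evolutions without and with the blind measurements are
\begin{align}
  \cT &= \Phi_k\circ\cdots\circ\Phi_1 ,
  \nonumber\\
  \cT' &= \Phi_k\circ\Lambda_k\circ\cdots\circ\Phi_1\circ\Lambda_1 .
\end{align}
With outcome $b$ represented by an operator $0\le E\le\one$,
\begin{equation}
  P(b)=\trace{E\,\cT[\rho]},
  \quad
  P'(b)=\trace{E\,\cT'[\rho]}.
\end{equation}

Unless stated otherwise, we take $\Phi_1,\ldots,\Phi_{k-1}$ to be unital, $\Phi_t[\one]=\one$. This covers Hamiltonian evolution, dephasing and depolarisation. The last map $\Phi_k$ is arbitrary, so the case $k=1$ contains the whole setting of Ref.~\cite{Schild2015}. We write $W^\text{max}$ for the largest value of $W$ at given $N$, $k$ and $M_t$.

\section{Pure-state violations \label{SEC:pure}}

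\subsection{Largest difference \label{SEC:diff}}

Suppose that $N\ge N^*$. We can then choose a state $\ket{0}$ and subspaces $\mathcal{H}_1,\ldots,\mathcal{H}_k$, all mutually orthogonal, with $\dim\mathcal{H}_t=M_t-1$. Let $R_t$ project onto the span of $\ket{0}$ and $\mathcal{H}_t$. In this span choose an orthonormal basis $\ket{f_{t,a}}$ with $|\ew{0|f_{t,a}}|^2=1/M_t$, such as a Fourier basis. Measurement $t$ consists of the projectors $\op{f_{t,a}}{f_{t,a}}$, with $\one-R_t$ added to the first of them. We take $\rho=E=\op{0}{0}$ and trivial dynamics, so that $P(b)=1$.

The map $\Lambda_t$ is self-adjoint and sends $\op{0}{0}$ to $R_t/M_t$. For any state $\sigma$, therefore,
\begin{equation}
  \ew{0|\Lambda_t[\sigma]|0}=\frac{\trace{R_t\sigma}}{M_t}.
  \label{EQ:step}
\end{equation}
The span of $\ket{0},\mathcal{H}_1,\ldots,\mathcal{H}_{t-1}$ is invariant under all the earlier projectors. The state that enters measurement $t$ thus has no weight in $\mathcal{H}_t$, and $\trace{R_t\sigma}=\ew{0|\sigma|0}$. Each measurement divides the population of $\ket{0}$ by $M_t$, and
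\begin{equation}
  W=1-\prod_{t=1}^k\frac{1}{M_t}.
  \label{EQ:product}
\end{equation}
When all $M_t$ are equal, the projectors have the same ranks at each step. The protocol can then be run by measuring one fixed observable repeatedly, with unitary evolution in between.

\subsection{Largest ratio \label{SEC:ratio}}

Now let $N$ be arbitrary. For a pure state, unitary evolution and a rank-one $E$, each string $\mathbf{a}=(a_1,\ldots,a_k)$ of blind outcomes has an amplitude $A(\mathbf{a})$, and
\begin{equation}
  \frac{P(b)}{P'(b)}
  =\frac{\left|\sum_\mathbf{a}A(\mathbf{a})\right|^2}
  {\sum_\mathbf{a}|A(\mathbf{a})|^2}.
  \label{EQ:amps}
\end{equation}
We shall arrange that, in a limit, $C_N$ of these amplitudes are equal and the rest vanish.

Label the levels $\ket{0},\ldots,\ket{N-1}$, and let measurement $t$ read the level number modulo $M_t$. Let $S$ be the shift $S\ket{n}=\ket{n+1}$, with $S\ket{N-1}=0$, and define
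\begin{equation}
  G_t=\one+S+\cdots+S^{M_t-1}.
\end{equation}
These matrices are not unitary, but they are limits of rescaled unitaries. To see this, note that $F_t=\log G_t$ is a polynomial in $S$ without constant term, and so is strictly lower triangular. For $\epsilon>0$ put $D=\sum_n\epsilon^n\op{n}{n}$ and
\begin{equation}
  U_t=\exp\left(DF_tD^{-1}-D^{-1}F_t^\dag D\right).
\end{equation}
The exponent is anti-Hermitian, so $U_t$ is unitary. Moreover,
\begin{equation}
  \tilde U_t\equiv D^{-1}U_tD=\exp\left(F_t-D^{-2}F_t^\dag D^2\right).
\end{equation}
The $(m,n)$ element of $D^{-2}F_t^\dag D^2$ is proportional to $\epsilon^{2(n-m)}$ and vanishes unless $n>m$. Hence $\tilde U_t\to G_t$ as $\epsilon\to0$.

We prepare $\ket{0}$ and apply $U_t$ just before measurement $t$. At the end we project onto the direction of $D^{-1}\ket{u}$, where $\ket{u}=\sum_n\ket{n}$. The blind projectors commute with $D$, and $D\ket{0}=\ket{0}$. Up to a normalisation that cancels in \eq{EQ:amps}, we therefore have
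\begin{align}
  A(\mathbf{a})
  &=\bra{u}\Pi^{(k)}_{a_k}\tilde U_k\cdots\Pi^{(1)}_{a_1}\tilde U_1\ket{0}
  \nonumber\\
  &\to\bra{u}\Pi^{(k)}_{a_k}G_k\cdots\Pi^{(1)}_{a_1}G_1\ket{0}.
\end{align}
The limit counts the sequences of jumps $0\le n_t<M_t$ that have $\sum_tn_t<N$ and satisfy
\begin{equation}
  n_1+\cdots+n_t\equiv a_t \pmod{M_t},
  \quad t=1,\ldots,k .
\end{equation}
Solved in order, these congruences determine $\mathbf{n}$ uniquely from $\mathbf{a}$. Exactly $C_N$ amplitudes thus tend to one and all others tend to zero, so that
\begin{equation}
  \lim_{\epsilon\to0}\frac{P(b)}{P'(b)}=C_N .
  \label{EQ:sharp}
\end{equation}

\section{Connection to the pinching inequality \label{SEC:pinch}}

Hayashi's pinching inequality \cite{Hayashi2002} states that an $M$-outcome pinching satisfies
\begin{equation}
  \Lambda[X]\ge \frac{X}{M}
  \quad\text{for all } X\ge0 .
  \label{EQ:Hayashi}
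\end{equation}
Weighted versions for a single measurement were given by Winter \cite{Winter2025}. Applying \eq{EQ:Hayashi} $k$ times yields
\begin{equation}
  \cT'[\rho]\ge\frac{\cT[\rho]}{M_1\cdots M_k}
  \label{EQ:iterated}
\end{equation}
for any dynamics, but this takes no account of the dimension.

We now prove a stronger inequality for unital dynamics. If $\rho\le\one/r$ for an integer $1\le r\le N$, then
\begin{equation}
  \cT'[\rho]\ge\frac{\cT[\rho]}{C_{N-r+1}} .
  \label{EQ:seq}
\end{equation}
Every state qualifies with $r=1$.

The idea is that a measurement which disturbs a state strongly also leaves it highly mixed, and a mixed state is harder to disturb again. We therefore follow projectors of every rank at once, working backwards from the end of the experiment.

Call a sequence $w_1,\ldots,w_N$ {\em admissible} if it is positive and non-increasing and $1/w_m$ is convex in $m$. We set $w_m=0$ for $m>N$, and write $w(x)$ for the piecewise-linear interpolation of $w_m$ on $1\le x\le N$. We say that a pair of positive linear maps $(\cS',\cS)$ is {\em bounded by} $w$ if
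\begin{equation}
  \cS'[Q]\ge\frac{\cS[Q]}{w_m}
  \label{EQ:hyp}
\end{equation}
for every $m=1,\ldots,N$ and every projector $Q$ of rank $m$. In the next two subsections, $(\cS',\cS)$ is a pair bounded by an admissible $w$.

\subsection{Mixed states and unital evolution}

Let $0\le X\le\one$ have integer trace $r\ge1$. Denote its non-zero eigenvalues by $\lambda_1\ge\cdots\ge\lambda_n$, choose corresponding orthonormal eigenvectors $\ket{e_i}$, and define
\begin{equation}
  \nu_i = i+\sum_{l>i}\lambda_l = r+\sum_{l\le i}(1-\lambda_l).
  \label{EQ:nu}
\end{equation}
The two forms show that $r\le\nu_i\le N$. We claim that
\begin{equation}
  \cS'[X]\ge\cS[L],
  \qquad
  L=\sum_{i=1}^n\frac{\lambda_i}{w(\nu_i)}\op{e_i}{e_i}.
  \label{EQ:L}
\end{equation}

To prove this we use the standard decomposition $X=\sum_m(\lambda_m-\lambda_{m+1})Q_m$, where $Q_m=\sum_{i\le m}\op{e_i}{e_i}$ and $\lambda_{n+1}=0$. Equation~(\ref{EQ:hyp}), applied to each term, gives $\cS'[X]\ge\cS\left[\sum_i g_i\op{e_i}{e_i}\right]$ with
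\begin{equation}
  \frac{g_i}{\lambda_i}
  =\sum_{m=i}^n\frac{\lambda_m-\lambda_{m+1}}{\lambda_i}\,\frac{1}{w_m}.
\end{equation}
The right-hand side is an average of $1/w_m$ over a probability distribution in $m$. Summing by parts, the mean of this distribution is
\begin{equation}
  \mu_i=i+\sum_{l>i}\frac{\lambda_l}{\lambda_i}\ge\nu_i .
\end{equation}
Let $v(x)$ be the piecewise-linear interpolation of $1/w_m$, which is convex and non-decreasing. Then
\begin{equation}
  \frac{g_i}{\lambda_i}\ge v(\mu_i)\ge v(\nu_i)\ge\frac{1}{w(\nu_i)} .
\end{equation}
The first step is Jensen's inequality and the last is the convexity of $y\mapsto1/y$. Since $\cS$ is positive, \eq{EQ:L} follows.

Because $\nu_i\ge r$, we have $L\ge X/w_r$ and hence
\begin{equation}
  \cS'[X]\ge\frac{\cS[X]}{w_r}.
  \label{EQ:mixed}
\end{equation}
If $\Phi$ is a unital channel and $Q$ is a projector of rank $r$, then $X=\Phi[Q]$ satisfies $0\le X\le\one$ and has trace $r$. By \eq{EQ:mixed}, the pair $(\cS'\circ\Phi,\cS\circ\Phi)$ is therefore bounded by the same sequence $w$.

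\subsection{One more blind measurement}

Let $\Lambda$ be a pinching with $M$ projectors $\Pi_a$. We show that the pair $(\cS'\circ\Lambda,\cS)$ is bounded by
\begin{equation}
  w'_r=w_r+w_{r+1}+\cdots+w_{r+M-1}.
  \label{EQ:rec}
\end{equation}

We use the following criterion. Let $Y\ge0$, and let $Q$ be a projector whose range lies in that of $Y$. Then $Q\le cY$ if and only if $\ew{\psi|Y^{-1}|\psi}\le c$ for all unit vectors $\ket{\psi}$ in the range of $Q$, with the inverse taken on the range of $Y$. This holds because $Y^{-1/2}QY^{-1/2}$ and $QY^{-1}Q$ have the same non-zero eigenvalues.

Fix a projector $Q$ of rank $r$, and apply \eq{EQ:L} to $X=\Lambda[Q]$. It suffices to prove $Q\le w'_rL$. By \eq{EQ:Hayashi} we have $Q\le MX$, so the range of $Q$ lies in the common range of $X$ and $L$. For a unit vector $\ket{\psi}$ in the range of $Q$, put $x_i=|\ew{e_i|\psi}|^2/\lambda_i$. We must show that
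\begin{equation}
  \ew{\psi|L^{-1}|\psi}=\sum_i x_i\,w(\nu_i)\le w'_r .
  \label{EQ:goal}
\end{equation}

Since $X$ commutes with every $\Pi_a$, we may choose each $\ket{e_i}$ within the range of a single $\Pi_a$. Then $\lambda_i=\ew{e_i|Q|e_i}\ge|\ew{e_i|\psi}|^2$, which gives the first of the three constraints
\begin{equation}
  0\le x_i\le1,
  \quad
  \sum_ix_i\lambda_i=1,
  \quad
  \sum_ix_i\le M .
  \label{EQ:constraints}
\end{equation}
The second is the normalisation of $\ket{\psi}$. The third is the criterion above applied to $\op{\psi}{\psi}\le MX$.

On $1\le x\le N$ we can expand
\begin{equation}
  w(x)=\sum_{K=1}^N(w_K-w_{K+1})\,h_K(x),
  \label{EQ:ramps}
\end{equation}
where $h_K(x)=\min\{1,\max\{0,K+1-x\}\}$. Indeed, both sides agree at the integers and are linear between them. The coefficients are non-negative, so we may bound each ramp $h_K$ separately.

For $K<r$ every $h_K(\nu_i)$ vanishes, since $\nu_i\ge r$. For $K\ge r$ we write $c_i=h_K(\nu_i)$ and claim that
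\begin{equation}
  \sum_ix_ic_i\le\min\{M,\,K-r+1\}.
  \label{EQ:ramp}
\end{equation}
The bound $M$ follows from $c_i\le1$ and the third constraint. For the other bound, the second constraint gives
\begin{equation}
  \sum_ix_ic_i=1+\sum_ix_i(c_i-\lambda_i).
\end{equation}
If $c_i\le\lambda_i$ for all $i$, this is at most $1\le K-r+1$.

Otherwise, let $I$ be the largest index with $c_I>\lambda_I$. The terms with $i>I$ are not positive, and each term with $i<I$ is at most $1-\lambda_i$. As $c_I>0$, we have $c_I\le K+1-\nu_I$, so the term $i=I$ is at most $K+1-\nu_I-\lambda_I$. Adding these estimates and using \eq{EQ:nu},
\begin{align}
  \sum_ix_i(c_i-\lambda_i)
  &\le K-\nu_I+\sum_{i\le I}(1-\lambda_i)
  \nonumber\\
  &=K-r .
\end{align}
This proves \eq{EQ:ramp}.

The right-hand side of \eq{EQ:ramp} is the number of integers $m\le K$ with $r\le m\le r+M-1$. Inserting it into \eq{EQ:ramps} and exchanging the sums gives
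\begin{equation}
  \sum_ix_iw(\nu_i)\le\sum_{m=r}^{r+M-1}\sum_{K=m}^N(w_K-w_{K+1})=w'_r ,
\end{equation}
which is \eq{EQ:goal}.

\subsection{The complete sequence}

Let $w^{(t)}_r$ be the number of tuples $(n_t,\ldots,n_k)$ with $0\le n_s<M_s$ and $\sum_sn_s\le N-r$. For the empty tuple this means $w^{(k+1)}_r=1$ for $r\le N$. Sorting the tuples by $n_t$ gives
\begin{equation}
  w^{(t)}_r=\sum_{n=0}^{M_t-1}w^{(t+1)}_{r+n},
\end{equation}
which is the recursion of \eq{EQ:rec}. Also, $w^{(1)}_r=C_{N-r+1}$.

Each $w^{(t)}$ is positive and non-increasing on $1\le r\le N$. To check convexity, note that $w^{(t)}_r$ is the coefficient of $z^{N-r}$ in
\begin{equation}
  (1+z+\cdots+z^{N-1})\prod_{s=t}^k(1+z+\cdots+z^{M_s-1}).
\end{equation}
A product of polynomials with positive, log-concave coefficients again has log-concave coefficients \cite{Stanley1989}. Thus $w_r^2\ge w_{r-1}w_{r+1}$ for $1<r<N$, and
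\begin{equation}
  \frac{1}{w_{r-1}}+\frac{1}{w_{r+1}}
  \ge\frac{2}{\sqrt{w_{r-1}w_{r+1}}}\ge\frac{2}{w_r}.
\end{equation}
Every $w^{(t)}$ is therefore admissible.

The pair $(\Phi_k,\Phi_k)$ is trivially bounded by $w^{(k+1)}$. We now attach $\Lambda_k,\Phi_{k-1},\Lambda_{k-1},\ldots,\Lambda_1$ in turn, using the two preceding subsections, and conclude that $(\cT',\cT)$ is bounded by $w^{(1)}$. Equation~(\ref{EQ:mixed}) with $X=r\rho$ then gives \eq{EQ:seq}.

The constant in \eq{EQ:seq} is optimal for every $r$. To see this, run the protocol of \secref{SEC:ratio} on $N-r+1$ of the levels. Leave the other $r-1$ levels static and assign them to outcome $0$. For the equal mixture of these levels and the protocol's initial state, both $P(b)$ and $P'(b)$ are divided by $r$, and their ratio tends to $C_{N-r+1}$.

Finally, we set $r=1$ and take the trace of \eq{EQ:seq} with $E$ and with $\one-E$:
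\begin{equation}
  P'(b)\ge\frac{P(b)}{C_N},
  \qquad
  1-P'(b)\ge\frac{1-P(b)}{C_N}.
  \label{EQ:probs}
\end{equation}
These bound $P(b)-P'(b)$ and $P'(b)-P(b)$, respectively, by $1-1/C_N$. Together with \eq{EQ:sharp}, this establishes \eq{EQ:main}.

The constraint $\sum_tn_t<N$ in \eq{EQ:C} is redundant precisely when $N\ge N^*$. In that case $C_N=\prod_tM_t$, and the bound is attained by \eq{EQ:product}. For $N<N^*$ we have $C_N\le\prod_tM_t-1$, and the value in \eq{EQ:product} is out of reach. This proves \eq{EQ:threshold}.

\section{Dimension witness \label{SEC:dim}}

For projective blind measurements and unital dynamics, the dimension of the system must satisfy
\begin{equation}
  C_N\ge\max\left\{\frac{P(b)}{P'(b)},\,\frac{1}{1-W}\right\}.
  \label{EQ:dim}
\end{equation}
As $C_N$ increases strictly with $N$ up to $N^*$, this is a dimension witness in the sense of Ref.~\cite{Brunner2008}, though not a device-independent one. By \eq{EQ:sharp}, its thresholds for the ratio cannot be lowered.

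A single $M$-outcome measurement can never certify more than $M$ levels, because \eq{EQ:SE} is already attained at $N=M$. Repetition removes this limitation. With $k$ two-outcome measurements we have $C_k=2^k-1$, so that
\begin{equation}
  W>1-\frac{1}{2^k-1}
  \quad\Longrightarrow\quad
  N\ge k+1 .
\end{equation}
The protocol of \secref{SEC:diff} passes this test with exactly $k+1$ levels. For $k=2$, for example, a qubit cannot exceed $W=2/3$, whereas a qutrit reaches $3/4$.

A weaker but explicit form of \eq{EQ:dim} follows from $C_N\le\binom{N+k-1}{k}\le(k+1)^{N-1}$:
\begin{equation}
  N\ge1-\frac{\log(1-W)}{\log(k+1)} .
  \label{EQ:dimlog}
\end{equation}
It requires no knowledge of the number of outcomes.

\section{Example systems \label{SEC:systems}}

\subsection{Precessing spin \label{SEC:spin}}

The precessing spin is a standard model in this subject \cite{Budroni2014,Schild2015}. Here we place it in a Zeno sequence of parity measurements. A spin of length $j$, with $d\equiv2j=N-1$, starts in the $J_z$ eigenstate $\ket{-j}$. It undergoes $k+1$ rotations $U(\theta)=e^{-i\theta J_x}$ with $\theta=\pi/(k+1)$. Between rotations we make a blind measurement of $Z=(-1)^{J_z+j}$, and we take $E=\op{j}{j}$. Since
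\begin{equation}
  |\ew{j|U(\gamma)|{-j}}|^2=\sin^{2d}(\gamma/2),
  \label{EQ:overlap}
\end{equation}
the unmeasured spin gives $P(b)=1$.

The parity measurement acts as $\Lambda[X]=\frac12(X+ZXZ)$, and $ZU(\gamma)\ket{-j}=U(-\gamma)\ket{-j}$. Each measurement thus multiplies the accumulated angle by a uniformly random sign $s_t$, and the final angle is
\begin{equation}
  \gamma=\theta\,(1+s_k+s_ks_{k-1}+\cdots+s_k\cdots s_1).
\end{equation}
The partial products are themselves independent random signs. Because \eq{EQ:overlap} is even in $\gamma$, we may replace the bracket by a sum $\xi$ of $k+1$ independent signs, and obtain
\begin{equation}
  1-W=\left\langle\sin^{2d}\frac{\pi\xi}{2(k+1)}\right\rangle .
  \label{EQ:spin}
\end{equation}
For $j=\frac12$ this reproduces the value of Ref.~\cite{Pechen2006}. For $j=1$ and $k=2$ it gives $W=45/64$. This exceeds $2/3$, which is both the single-measurement limit for a qutrit and our two-measurement bound for a qubit.

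Each moment of a random sign is non-negative and at most that of a standard Gaussian variable. Hence $\ew{\xi^{2d}}\le(2d-1)!!\,(k+1)^d$, and with $|\sin y|\le|y|$ we find
\begin{equation}
  1-W\le(2d-1)!!\left[\frac{\pi^2}{4(k+1)}\right]^d .
  \label{EQ:spinbound}
\end{equation}
The right-hand side of \eq{EQ:dimlog} therefore tends to the true dimension of the spin as $k\to\infty$.

\subsection{Dissipative evolution}

The assumption of unital dynamics cannot be dropped from \eq{EQ:main}. Suppose that $N>M_t$ for all $t$. Use the measurements of \secref{SEC:diff}, but now with $\mathcal{H}_t$ spanned by $\ket{1},\ldots,\ket{M_t-1}$. After each measurement apply the channel
\begin{equation}
  \Phi[\sigma]=p\,\op{0}{0}+(\trace{\sigma}-p)\,\op{N-1}{N-1},
\end{equation}
where $p=\ew{0|\sigma|0}$. This fixes $\ket{0}$ and empties the levels that the next measurement uses, so \eq{EQ:step} again leads to \eq{EQ:product}. By \eq{EQ:iterated}, that value is the exact maximum for arbitrary dynamics whenever $N>\max_tM_t$.

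A dissipative qutrit with three two-outcome measurements thus reaches $W=7/8$, above the unital bound of $6/7$. When the dimension is known, a violation of \eq{EQ:probs} certifies that the intervening channels are not all unital.

\subsection{Algebraic limit}

It remains to prove the upper estimate in \eq{EQ:twosided}. We take $M_t=M$ and $d=N-1$, and use $C_N\le\binom{k+d}{d}$.

For $d\le k$ we have $C_N\le(2k)^d/d!$ and $(2d-1)!!\le2^dd!$. The spin protocol is allowed for any $M\ge2$, and \eq{EQ:spinbound} gives $C_N(1-W^\text{max})\le\pi^{2d}$.

For $d>k$ we use the protocol of \secref{SEC:diff} with $m=\min\{M,1+\lfloor d/k\rfloor\}$ outcomes at each step. It fits within $N$ levels and gives $1-W=m^{-k}$. If $m=M$, then $C_N=m^k$. Otherwise $1+d/k\le2m$, and
\begin{equation}
  C_N\le\left[e\left(1+\frac{d}{k}\right)\right]^k\le(2em)^k .
\end{equation}
In either case $C_N(1-W^\text{max})\le(2e)^k\le\pi^{2k}$, which completes the proof of \eq{EQ:twosided}.

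For fixed $N$, the inequalities $\binom{k}{d}\le C_N\le\binom{k+d}{d}$ show that $C_N\sim k^d/d!$ for every $M\ge2$. As $k\to\infty$, Eqs.~(\ref{EQ:main}) and (\ref{EQ:spinbound}) then give
\begin{equation}
  d!-o(1)\le k^d\,(1-W^\text{max})\le(2d-1)!!\left(\frac{\pi^2}{4}\right)^d .
  \label{EQ:rate}
\end{equation}
The exponent depends on the dimension alone, and parity measurements on a precessing spin already achieve it.

\section{Discussion \label{SEC:disc}}

The bound of Ref.~\cite{Schild2015} is the $k=1$ case of \eq{EQ:main}, in which the number of outcomes is replaced by the lattice count $C_N$. A sequence of measurements has exponentially many histories. Under unital dynamics on $N$ levels, however, their interference can enhance a probability no more than that of $C_N$ equal amplitudes. The familiar $1/k$ error of the qubit Zeno effect is the $N=2$ instance of this limit, and each further level gains exactly one more power of $1/k$.

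We have found the suppression factor exactly for all parameters, and $W^\text{max}$ exactly for $N\ge N^*$. For $k\ge2$ and $N<N^*$ we have not found a general formula for $W^\text{max}$, and \eq{EQ:twosided} fixes its distance from unity only up to the stated factor. The protocol of \secref{SEC:ratio} does not close this gap, because its probabilities vanish as $\epsilon\to0$. The precise constant in \eq{EQ:rate} remains open for $N\ge3$, as does the extension to unsharp measurements.

Finally, with trivial dynamics \eq{EQ:seq} implies that any $k$ pinchings in dimension $N$ obey
\begin{equation}
  \rho\le\binom{N+k-1}{k}\,\Lambda_k\circ\cdots\circ\Lambda_1[\rho],
\end{equation}
and this constant is optimal. It replaces the factor $N^k$ obtained by iterating Hayashi's inequality, and may be useful wherever non-commuting pinchings are composed.

\end{document}
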